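\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,esint,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\renewcommand\theenumi{\roman{enumi}}
\renewcommand\labelenumi{(\theenumi)}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\liec{\mathfrak{c}}
\newcommand\V{\mathfrak{V}}
\newcommand\F{\mathscr{F}}
\newcommand\barF{\overline{\mathscr{F}}}
\newcommand\R{\mathbf{R}}
\newcommand\C{\mathbf{C}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\grad{grad}
\DeclareMathOperator\id{id}
\DeclareMathOperator\supp{supp}

\begin{document}

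\title[Localization on Riemannian foliations]{An elementary proof of
cohomological localization on Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57R30 (57R91 58A12)}


\begin{abstract}
We give a short proof of the localization theorem and the integration
formula of Lin and Sjamaar for transverse actions of abelian Lie
algebras on Riemannian foliations.  Both follow from one explicit
equivariant form supported near the fixed leaves.  The proof also
yields a sharp bound on the torsion in the localization theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The leaf space of a Riemannian foliation is seldom a manifold, and its
infinitesimal symmetries need not come from a group action.  Even so,
it obeys the localization theorems familiar from torus actions.  For
the structural Lie algebra of a Killing foliation this was shown by
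Goertsches and T\"oben~\cite{GT}, T\"oben~\cite{T}, and Goertsches,
Nozawa and T\"oben~\cite{GNT}.  Lin and Sjamaar~\cite{LS} then treated
every isometric transverse action of an abelian Lie algebra.  Their
argument draws on Molino's structure theory, an orbit type
stratification, a Mayer-Vietoris principle, equivariant
Cartan-Chern-Weil theory, and the Thom isomorphism of~\cite{LSThom}.
Later work, such as~\cite{Lin}, refers to~\cite{LS} for the general
case, and we know of no other proof of it.

The purpose of this paper is to give a direct proof.  Let $(M,\F)$ be
a complete Riemannian foliation of codimension $q$ whose space of leaf
closures is compact (any Riemannian foliation of a compact manifold
will do), and let an abelian Lie algebra $\g$ act on it transversely
and isometrically.  Write $M^\g$ for the union of the fixed leaves and
put $k=\lceil q/2\rceil$.  The first result is the Borel-Atiyah-Segal
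theorem of~\cite[\S\,5]{LS}, with an explicit exponent added.

\begin{introtheorem}\label{intro;borel}
There are finitely many points outside $M^\g$ with the following
property: if $f\in S\g^*$ vanishes on their stabilizers, then $f^k$
annihilates the kernel and the cokernel of the restriction map
$H_\g(M,\F)\to H_\g(M^\g,\F)$.  In particular this map becomes an
isomorphism over the fraction field of $S\g^*$.
\end{introtheorem}

The statement about supports is in Theorem~\ref{theorem;borel}.  The
exponent $k$ cannot be lowered.  The second result is the
Atiyah-Bott-Berline-Vergne formula of~\cite[\S\,6.4]{LS}.

\begin{introtheorem}\label{intro;abbv}
Assume in addition that $\F$ is transversely oriented and that the
determinant of Molino's centralizer bundle is a trivial flat bundle.
For each component $X$ of $M^\g$ let $\eta_X$ be an equivariant basic
Euler form of its normal bundle.  Then the transverse integral of a
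$d_\g$-closed equivariant basic form $\alpha$ is
\[
\fint_M\alpha=\sum_X\fint_X\eta_X^{-1}\wedge i_X^*\alpha.
\]
\end{introtheorem}

See Theorem~\ref{theorem;abbv} and
Proposition~\ref{proposition;sergiescu}.

The proofs rest on one construction.  Cramer's rule, applied to Gram
matrices of Killing fields, produces a $1$-form $\theta$ with
polynomial coefficients such that $\iota(\xi)\theta(\xi)=f(\xi)$
outside a small tube about $M^\g$.  The form
\[
\sigma=(f+d_\g\theta)^k
\]
is cohomologous to $f^k$, and for reasons of degree it vanishes
outside the tube.  Multiplying by $\sigma$ therefore moves any
computation into the tube, which retracts onto $M^\g$.  The tubes
themselves come from a first variation argument for the distance
function.  None of the five tools listed above is needed, except that
the last subsection quotes Molino's theorems, because Sergiescu's
transverse integral is defined in terms of them.

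Several ingredients have well-known ancestors.  That a polynomial
vanishing on a stabilizer is nilpotent near the orbit is the basis of
the classical proofs in~\cite{AB} and~\cite{GS}.  The use of the
$1$-form dual to a Killing field goes back to Bott and to Berline and
Vergne~\cite{BV}.  The form $\sigma$ is a polynomial counterpart of a
form with generalized coefficients introduced by Paradan~\cite{P}, who
also obtained inverses of Euler classes from it.  Invariant connection
forms for free transverse actions appear in~\cite[\S\,3]{GT}.
Invariant tubes are constructed in~\cite[\S\,3.3]{LS} by way of the
Molino manifold; our construction is closer to the work of
Reinhart~\cite{R} and to Molino's homothety lemma~\cite[Ch.~6]{M}.

The main symbols are listed after the last section.

\section{Preliminaries}\label{section;preliminary}

\subsection*{Notation and conventions}

Throughout, $M$ is a manifold with a foliation $\F$ of codimension
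$q$, and $g$ is a transverse metric on $N\F=TM/T\F$ induced by a
complete bundle-like metric on $M$.  Distances, geodesics and
gradients refer to the latter metric.  We assume that the space of
leaf closures $M/\barF$ is compact.  Then $M$ has finitely many
components, and we may and will take it to be connected.  A set is
\emph{saturated} if it is a union of leaves.  A saturated open set is
a union of leaf closures, so
\begin{equation}\label{equation;compact}
\text{every cover of $M$ by saturated open sets has a finite subcover.}
\end{equation}

A vector field is \emph{foliate} if its local flow preserves $\F$, and
a \emph{transverse vector field} is a foliate field modulo fields
tangent to $\F$.  We fix a finite-dimensional abelian Lie algebra $\g$
and a homomorphism $\xi\mapsto\xi_M$ from $\g$ to the Lie algebra of
transverse vector fields that preserve $g$.  Let $\V$ be the space of
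all foliate fields that represent some $\xi_M$.  It contains every
field tangent to $\F$.  A set, function or form is \emph{invariant} if
the local flows of all $v\in\V$ preserve it.  The stabilizer of $x\in
M$ is $\g_x=\{\xi\in\g\mid\xi_{M,x}=0\}$, and for a subspace
$\h\subseteq\g$ we put $M^\h=\{x\in M\mid\h\subseteq\g_x\}$.
Submanifolds are embedded, and their components may differ in
dimension.  We write $\F$ also for the foliation of a saturated
submanifold.

Locally $\F$ is given by a Riemannian submersion onto a $q$-manifold,
which we call a \emph{local quotient}, and on which $\g$ acts by
commuting Killing fields.  We use the standard fact~\cite{R} that a
geodesic orthogonal to one leaf is orthogonal to all the leaves it
meets, and projects to a geodesic in each local quotient.

\subsection*{Equivariant basic forms}

A form is \emph{basic} if it is locally pulled back from local
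quotients.  Basic forms vanish in degrees above $q$.  They make up an
algebra $\Omega(M,\F)$, on which the contractions $\iota(\xi)$ and Lie
derivatives $L(\xi)$ are well defined.  We work with the Cartan model
\[
\Omega_\g(M,\F)=S\g^*\otimes\Omega(M,\F)^\g,\qquad
d_\g=d-\iota,\qquad(\iota\alpha)(\xi)=\iota(\xi)\alpha(\xi),
\]
which is isomorphic to the Weil model used in~\cite{LS};
see~\cite[Ch.~4]{GS}.  Its cohomology is $H_\g(M,\F)$.  The operators
$d$ and $\iota$ are anticommuting $S\g^*$-linear odd derivations.
Unless we say otherwise, ``closed'', ``exact'' and ``cohomologous''
refer to $d_\g$.

We call a smooth map \emph{equivariant} if it sends leaves into leaves
and its derivative on normal bundles intertwines the transverse fields
induced by each $\xi\in\g$.  Such a map pulls back Cartan complexes.
Let $h\colon[0,1]\times U\to U$ be a smooth homotopy of equivariant
maps $h_t$, and let $\kappa=\int_0^1\iota(\partial_t)h^*\,dt$ be the
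de Rham homotopy operator.  It preserves basic forms, commutes with
$L(\xi)$ and anticommutes with $\iota(\xi)$.  Hence
\begin{equation}\label{equation;homotopy}
h_1^*-h_0^*=d_\g\kappa+\kappa d_\g.
\end{equation}

\section{Tubular neighbourhoods}\label{section;tube}

This section contains all the Riemannian geometry that the
localization theorem requires.  The first lemma is essentially due to
Kobayashi~\cite{K}.

\begin{lemma}\label{lemma;fixed}
For every subspace $\h\subseteq\g$ the set $M^\h$ is an invariant
closed submanifold of $M$.
\end{lemma}

\begin{proof}
Locally $M^\h$ is the preimage of the common zero set of the Killing
fields of $\h$ in a local quotient.  In normal coordinates centred at
a common zero these fields are linear, so the zero set is a
submanifold.  The flows of $\g$ preserve it because $\g$ is abelian.
\end{proof}

The normal bundle $NY$ of an invariant submanifold $Y$ is locally the
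pullback of the normal bundle of the image of $Y$ in a local quotient.
So it inherits a foliation and a transverse $\g$-action, both
preserved by dilations.

\begin{proposition}\label{proposition;tube}
Let $Y$ be a nonempty invariant closed submanifold of $M$, let
$\delta$ be the distance to $Y$, and put $U=\{\delta<\eps\}$.  For
small $\eps>0$ the following hold.
\begin{enumerate}
\item\label{item;distance}
The function $\delta$ is invariant, and $\delta^2$ is smooth on $U$.
\item\label{item;retraction}
For $y\in U$ there is a unique shortest geodesic $t\mapsto h_t(y)$,
$0\le t\le1$, from $Y$ to $y$.  The maps $h_t$ form a smooth homotopy
of equivariant maps from a retraction $r=h_0\colon U\to Y$ to
$h_1=\id_U$.
\item\label{item;exponential}
The exponential map is an equivariant diffeomorphism from the open
$\eps$-disc bundle of $NY$ onto $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
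\eqref{item;distance}~Let $y\in M$ and let $\phi_u$ be the local flow
of $v\in\V$.  By completeness there is a shortest geodesic
$\gamma\colon[0,1]\to M$ from $Y$ to $y$.  It starts orthogonally to
$Y$, so it is orthogonal to the leaves throughout.  For small $u$ the
path $\phi_u\circ\gamma$ runs from $Y$ to $\phi_u(y)$.  The component
of its velocity orthogonal to the leaves has length $\delta(y)$, since
$\phi_u$ preserves $g$, and the component along the leaves is $O(u)$.
Therefore
\[
\delta^2(\phi_u(y))\le\delta^2(y)+O(u^2).
\]
This holds for every $y$ and for both signs of $u$.  So the locally
Lipschitz function $u\mapsto\delta^2(\phi_u(y))$ has derivative $0$
wherever it is differentiable, and is thus constant.

Let $O$ be the largest open set on which $\delta^2$ is smooth.  It
contains $Y$ by the ordinary tubular neighbourhood theorem, and it is
invariant because $\delta$ is.  Together with the sets
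$\{\delta>\eps\}$, $\eps>0$, it covers $M$.
By~\eqref{equation;compact} it contains $\{\delta\le\eps\}$ for some
$\eps>0$.

\eqref{item;retraction}~Put $R=\frac12\grad\delta^2$ on $U$, and let
$\gamma$ be a shortest geodesic from $Y$ to $y\in U$.  The function
$\delta$ is $1$-Lipschitz and grows at unit rate with respect to arc
length along $\gamma$, so $R_{\gamma(t)}=t\dot\gamma(t)$.  Taking
$t=1$ gives $\gamma(t)=\exp_y((t-1)R_y)$, which proves uniqueness and
smoothness.  The same identity shows that $h_{e^u}$, $u\le0$, is the
flow of $R$.  In a local quotient $R$ projects to the gradient of a
$\g$-invariant function, and this gradient commutes with the Killing
fields of $\g$.  Hence $h_t$ is equivariant for $t>0$.  Equivariance
is a closed condition on the first derivative of a map, so $h_0$ is
equivariant too.

\eqref{item;exponential}~The map $\ell(y)=\partial_th_t(y)|_{t=0}$
from $U$ to the disc bundle satisfies ${\exp}\circ\ell=\id_U$.  For
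reasons of dimension it is an open embedding.  Its image
$\{w\mid\delta(\exp w)=\lvert w\rvert\}$ is also closed in the disc
bundle and contains the zero section, so it is the whole disc bundle.
Near the zero section $\exp$ is equivariant, because it covers the
normal exponential map in each local quotient.  The identity
$\exp(tw)=h_t(\exp w)$ extends this to the whole disc bundle.
\end{proof}

We call $U$ a \emph{tube} about $Y$.  A \emph{cutoff} for $U$ is a
smooth function $\chi\colon M\to[0,1]$ that depends only on $\delta$,
equals $1$ near $Y$, and is supported in $\{\delta\le\eps/2\}$.
Cutoffs are invariant.  For empty $Y$ we put $U=\emptyset$ and
$\chi=0$.  Let $i\colon Y\to M$ be the inclusion.
By~\eqref{equation;homotopy}, for closed $\alpha$,
$\beta\in\Omega_\g(M,\F)$ with $\supp\beta\subseteq U$ we have
\begin{equation}\label{equation;retract}
\alpha\wedge\beta-r^*i^*\alpha\wedge\beta
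=d_\g(\kappa\alpha\wedge\beta)\quad\text{on $M$}.
\end{equation}
Here and below, a form on $U$ whose support is closed in $M$ is
extended by zero.

\section{Borel-Atiyah-Segal localization}\label{section;borel}

Let $\Theta=S\g^*\otimes\Omega^1(M,\F)^\g$.  We want to solve the
equation $\iota\theta=f$ for $\theta\in\Theta$ away from the fixed
leaves.  We first solve it up to a factor that is positive at a given
point.

\begin{lemma}\label{lemma;cramer}
For every $x\in M$ there is an invariant smooth function $b_x\ge0$ on
$M$ such that $b_x(x)>0$ and $b_xf\in\iota\Theta$ for all $f\in S\g^*$
that vanish on $\g_x$.
\end{lemma}

\begin{proof}
Put $\h=\g_x$ and $Y=M^\h$.  Choose a basis $\xi_1,\dots,\xi_m$ of a
complement of $\h$, and let $\lambda_1,\dots,\lambda_m$ be the dual
basis of the annihilator of $\h$ in $\g^*$.  On $Y$ consider the basic
$1$-forms and functions
\[
\varphi_j=g(\xi_{j,M},{\cdot}\,),\qquad G_{jl}=g(\xi_{j,M},\xi_{l,M}).
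\]
They are invariant, because the action is isometric and $\g$ is
abelian.  The Gram determinant $\det G$ is nonnegative, and it is
positive at $x$.  Since $\h$ acts trivially on $Y$, we have
$\iota\varphi_j=\sum_lG_{jl}\lambda_l$.  Let $G^\#$ be the adjugate
matrix of $G$.  Then the forms $\psi_j=\sum_lG^\#_{jl}\varphi_l$
satisfy $\iota\psi_j=(\det G)\lambda_j$.

Take a tube about $Y$ with retraction $r$ and cutoff $\chi$, and put
$b_x=\chi\,r^*\det G$.  A polynomial that vanishes on $\h$ can be
written as $f=\sum_jp_j\lambda_j$ with $p_j\in S\g^*$, and then
$\iota\bigl(\chi\sum_jp_j\,r^*\psi_j\bigr)=b_xf$.
\end{proof}

From now on $i\colon M^\g\to M$ is the inclusion, $U$ is a tube about
$M^\g$ with retraction $r$ and cutoff $\chi$, and $k=\lceil
q/2\rceil$.  The saturated open sets $\{\chi>0\}$ and $\{b_x>0\}$,
$x\notin M^\g$, cover $M$.  By~\eqref{equation;compact} we can fix
points $x_1,\dots,x_n\notin M^\g$ such that
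\[
\chi+b>0\text{ on $M$},\qquad\text{where }b=b_{x_1}+\dots+b_{x_n}.
\]
Call $f\in S\g^*$ \emph{admissible} if it is nonzero and vanishes on
$\g_{x_1},\dots,\g_{x_n}$.  These subspaces are proper, so a suitable
product of linear forms is admissible.

\begin{proposition}\label{proposition;sigma}
For every admissible $f$ there is a closed form
$\sigma\in\Omega_\g(M,\F)$ that is cohomologous to $f^k$, is equal to
$f^k$ near $M^\g$, and is supported in $\supp\chi$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma;cramer} there is $\theta_0\in\Theta$ with
$\iota\theta_0=bf$.  Put
\[
\theta=\frac{1-\chi}{\chi+b}\,\theta_0,\qquad\sigma=(f+d_\g\theta)^k.
\]
Then $\sigma$ is closed and cohomologous to $f^k$.  Near $M^\g$ we
have $\theta=0$, so $\sigma=f^k$ there.  Outside $\supp\chi$ we have
$\iota\theta=f$, and hence $\sigma=(d\theta)^k$ and $\iota
d\theta=-d\iota\theta=0$.  The form $\theta\wedge(d\theta)^k$ is zero,
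since it is basic of degree $2k+1>q$.  So outside $\supp\chi$
\[
0=\iota\bigl(\theta\wedge(d\theta)^k\bigr)=f\sigma.
\]
The Cartan complex is a free $S\g^*$-module, so $\sigma=0$ there.
\end{proof}

The \emph{support} of an $S\g^*$-module is the zero set of its
annihilator in $\g$, or in $\g\otimes\C$ if all subspaces of $\g$ are
read as their complexifications.  The next theorem holds with either
convention and contains Theorem~\ref{intro;borel}.

\begin{theorem}\label{theorem;borel}
If $f$ is admissible, then $f^k$ annihilates the kernel and the
cokernel of $i^*\colon H_\g(M,\F)\to H_\g(M^\g,\F)$.  Both modules are
supported in $\g_{x_1}\cup\dots\cup\g_{x_n}$, and hence in the cone
$\Gamma_M=\bigcup_{x\notin M^\g}\g_x$.
\end{theorem}

\begin{proof}
Define a cochain map $e\colon\Omega_\g(M^\g,\F)\to\Omega_\g(M,\F)$ by
$e(\beta)=r^*\beta\wedge\sigma$.  Then $i^*e(\beta)=f^k\beta$.  If
$\alpha\in\Omega_\g(M,\F)$ is closed, then
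by~\eqref{equation;retract} the form $e(i^*\alpha)$ is cohomologous to
$\alpha\wedge\sigma$, and hence to $f^k\alpha$.  So in cohomology both
$i^*e$ and $ei^*$ are multiplication by $f^k$, which proves the first
assertion.

If $\zeta$ lies in none of the $\g_{x_j}$, choose for each $j$ a real
linear form that vanishes on $\g_{x_j}$ but not at $\zeta$.  The
product of these forms is admissible and is nonzero at $\zeta$.  So
$\zeta$ is in neither support.
\end{proof}

\begin{remark}
The exponent is optimal for every $q\ge1$, even for foliations by
points.  Let the circle act on $\C^k$ by scalar multiplication, write
$S\g^*=\R[u]$, and take $f=u$.  For the sphere $S^{2k-1}\subseteq\C^k$
the kernel of $i^*$ is $\R[u]/(u^k)$.  For the sphere
$S^{2k}\subseteq\C^k\times\R$ the cokernel is $\R[u]/(u^k)$.
\end{remark}

\section{Atiyah-Bott-Berline-Vergne localization}\label{section;abbv}

In this section we show that the form $\sigma$ also inverts the Euler
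forms and gives the integration formula.  We fix an admissible $f$ and
a corresponding $\sigma$.  For a component $X$ of $M^\g$ we write
$i_X$ for its inclusion, $c$ for its codimension, and $U_X=r^{-1}(X)$
for its tube.  The sets $U_X$ are disjoint, open and saturated, and
they cover $M^\g$.  By~\eqref{equation;compact} there are finitely
many.

\subsection*{Euler forms}

On a fibre $N_xX$ the Lie algebra $\g$ acts by commuting skew maps
with no common kernel, so some $\xi\in\g$ acts invertibly.  The
covariant derivative of a Killing field is parallel along its zero
set, so $\xi$ acts invertibly on every fibre.  It follows that $c$ is
even and that $NX$ is orientable.  Fix an orientation.

An \emph{equivariant basic Thom form} is a closed form $\tau_X$ of
total degree $c$ in the Cartan complex of $NX$ whose support is proper
over $X$ and whose fibre integral is $1$.  Its restriction $\eta_X$ to
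the zero section is an \emph{equivariant basic Euler form}.  The
formula of Mathai and Quillen~\cite{MQ} supplies such forms;
see~\cite{LSThom}.  Our arguments apply to any choice and use only the
definition.

By~\eqref{equation;compact} the support of $\tau_X$ lies in a disc
bundle of finite radius.  After a dilation, which does not change
$\eta_X$, we may take this radius to be $\eps/2$.  By
Proposition~\ref{proposition;tube}\eqref{item;exponential} we can then
regard $\tau_X$ as a form on $M$ supported in $U_X$.

\begin{lemma}\label{lemma;euler}
The form $\eta_X$ is invertible in $\Omega_\g(X,\F)[f^{-1}]$.
\end{lemma}

\begin{proof}
On $X$ we have $d_\g=d$.  So the component $\eta_0$ of $\eta_X$ of
form degree $0$ is constant on $X$, that is, $\eta_0\in S\g^*$.  The
remainder $\eta_X-\eta_0$ is nilpotent, so it suffices to show that
$\eta_0$ divides $f^k$.

A fibre $D$ of $r\colon U_X\to X$ is a disc with a linear $\g$-action.
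The restrictions of $\sigma$ and $\tau_X$ to $D$ are closed and
compactly supported.  By~\eqref{equation;homotopy} they are
cohomologous on $D$ to their values $f^k$ and $\eta_0$ at the centre.
Applying Stokes' theorem twice gives
\[
f^k=f^k\int_D\tau_X=\int_D\sigma\wedge\tau_X=\eta_0\int_D\sigma.
\qedhere
\]
\end{proof}

\subsection*{The integration formula}

We need only the following part of the definition of a transverse
integral in~\cite[\S\,6.2]{LS}.

\begin{definition}\label{definition;integral}
A \emph{transverse integral} consists of linear functionals $\fint_M$
on $\Omega(M,\F)$ and $\fint_X$ on $\Omega(X,\F)$, one for each
component $X$ of $M^\g$, extended $S\g^*$-linearly, with these
properties.
\begin{enumerate}
\item\label{item;stokes}
$\fint_M$ vanishes on $d\Omega(M,\F)$ and in form degrees below $q$.
Hence it vanishes on $d_\g$-exact forms.
\item\label{item;dual}
For each $X$ there is a closed form $\hat\tau_X\in\Omega_\g(M,\F)$
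such that $i_X^*\hat\tau_X=\eta_X$ and
$\fint_M\hat\tau_X\wedge\gamma=\fint_Xi_X^*\gamma$ for all closed
$\gamma\in\Omega_\g(M,\F)$.
\end{enumerate}
\end{definition}

In~\cite{LS} the form $\hat\tau_X$ is a Thom form carried to $M$ by an
arbitrary invariant tubular neighbourhood.

\begin{theorem}\label{theorem;abbv}
For every transverse integral and every closed
$\alpha\in\Omega_\g(M,\F)$,
\[
\fint_M\alpha=\sum_X\fint_X\eta_X^{-1}\wedge i_X^*\alpha
\quad\text{in $S\g^*[f^{-1}]$}.
\]
\end{theorem}

\begin{proof}
We work with $f$ inverted.  Let $\gamma_X$ be the closed form that
equals $r^*\eta_X^{-1}\wedge\sigma\wedge\alpha$ on $U_X$ and is zero
elsewhere.  Then $\sigma\wedge\alpha=\sum_Xr^*\eta_X\wedge\gamma_X$.
By~\eqref{equation;retract} the form $r^*\eta_X\wedge\gamma_X$ is
cohomologous to $\hat\tau_X\wedge\gamma_X$.  Therefore
\begin{align*}
f^k\fint_M\alpha&=\fint_M\sigma\wedge\alpha
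=\sum_X\fint_M\hat\tau_X\wedge\gamma_X\\
&=\sum_X\fint_Xi_X^*\gamma_X
=f^k\sum_X\fint_X\eta_X^{-1}\wedge i_X^*\alpha.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The remaining results of~\cite[\S\,6.4]{LS} follow at once.  The
pushforward $i_{X,*}\beta=\tau_X\wedge r^*\beta$ restricts to
$\eta_X\wedge\beta$ on $X$ and to $0$ on the other components.  So by
Theorem~\ref{theorem;borel} and Lemma~\ref{lemma;euler} the map
$\bigoplus_Xi_{X,*}$ is an isomorphism in cohomology once $f$ is
inverted, with inverse $\alpha\mapsto(\eta_X^{-1}\wedge
i_X^*\alpha)_X$.  The Duistermaat-Heckman formula for a transverse
symplectic form $\omega$ with moment map $\Phi$ is
Theorem~\ref{theorem;abbv} applied to the homogeneous terms of
$e^{\omega+\Phi}$.
\end{remark}

\subsection*{Sergiescu's integral}

To finish the proof of Theorem~\ref{intro;abbv} we check that, under
its hypotheses, Sergiescu's integral satisfies
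Definition~\ref{definition;integral}.  We first recall the facts
from~\cite[Ch.~3--5]{M} that enter into its definition.

Let $\pi\colon P\to M$ be the bundle of oriented orthonormal frames of
$N\F$, with structure group $K=\mathbf{SO}(q)$ and lifted foliation
$\F_P$.  The transverse Levi-Civita connection gives $P$ a complete
$K$-invariant bundle-like metric for which $\pi$ is a Riemannian
submersion.  It also gives a basic form $\nu$ of degree $\dim K$ that
restricts to the normalized Haar form on each fibre of $\pi$.  The
leaf closures of $\F_P$ are the fibres of a Riemannian submersion
$\varrho\colon P\to W$.  The manifold $W$ is compact, because
$W/K=M/\barF$.  The centralizer bundle $\liec$ is a flat bundle on
$M$ with $\pi^*\liec\cong\ker(T\varrho)/T\F_P$, and its local flat
sections lift to transverse fields that commute with all global
transverse fields of $P$.

Fix a nonzero flat section $s$ of $\det\liec$ and view it as a
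transverse multivector field on $P$.  Let $Y$ be $M$ or a component of
$M^\g$.  Then $Y_P=\pi^{-1}(Y)$ is closed and saturated, so it is the
$\varrho$-preimage of a closed submanifold $Y_W$ of $W$.  For a basic
form $\beta$ of top degree on $Y$, Sergiescu's construction defines a
form $\beta_W$ of top degree on $Y_W$, and the integral of $\beta$, by
\[
\varrho^*\beta_W=\iota(s)(\pi^*\beta\wedge\nu),\qquad
\fint_Y\beta=\int_{Y_W}\beta_W.
\]
Forms of lower degree have integral $0$.  Here $W$ is oriented by $s$
and the transverse orientation, and $X_W$ is oriented by the
orientation of $W$ and the isomorphism $\pi^*NX\cong\varrho^*NX_W$.
Stokes' formula $\fint_Md\beta=0$ is proved in~\cite[\S\,2]{S}.

\begin{proposition}\label{proposition;sergiescu}
Under the hypotheses of Theorem~\ref{intro;abbv} these functionals
form a transverse integral.
\end{proposition}

\begin{proof}
Only property~\eqref{item;dual} remains to be checked, and we take
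$\hat\tau_X=\tau_X$.  For closed $\gamma$ we have
$\fint_M\tau_X\wedge\gamma=\fint_M\tau_X\wedge r^*i_X^*\gamma$
by~\eqref{equation;retract}.  Only two components contribute to the
right-hand side: the component $\tau$ of $\tau_X$ of form degree $c$,
and the component of $i_X^*\gamma$ of form degree $q-c$.  So we must
show that
\[
\fint_M\omega=\fint_X\beta\qquad\text{for
$\beta\in\Omega^{q-c}(X,\F)$ and $\omega=\tau\wedge r^*\beta$}.
\]

We may assume $\eps$ so small that Proposition~\ref{proposition;tube},
with the zero Lie algebra, also provides tubes of radius $\eps$ about
$X_P$ and $X_W$.  Let $r_P$ and $r_W$ be their retractions.  The
Riemannian submersions $\pi$ and $\varrho$ send the geodesics normal
to $X_P$ to those normal to $X$ and $X_W$.  Hence they intertwine the
retractions, and they map each fibre $D$ of $r_P$ diffeomorphically
onto a fibre of $r$ and of $r_W$ respectively.

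The retraction $r_P$ commutes with $K$, so $\nu$ and $r_P^*\nu$ agree
on the fibres of $\pi$.  Since $\omega$ has top degree, it follows
that
\[
\pi^*\omega\wedge\nu=\pi^*\tau\wedge r_P^*(\pi^*\beta\wedge\nu).
\]
Near any point of the tube the radial field $R$ of $X_P$ agrees with a
global foliate field, namely its product with a suitable function of
the distance to $X_P$.  So its flow preserves $s$, and in the limit
the normal derivative of $r_P$ maps $s$ to $s$.  Now contract the last
equation with a $c$-vector $w$ tangent to $D$, and then with $s$.  As
$c$ is even, the result is
\[
\iota(w)\varrho^*\omega_W=(\pi^*\tau)(w)\,r_P^*\varrho^*\beta_W
=(\pi^*\tau)(w)\,\varrho^*r_W^*\beta_W.
\]
Thus the fibre integral of $\omega_W$ along $r_W$ is
$\bigl(\int_{\pi(D)}\tau\bigr)\beta_W=\beta_W$.  By Fubini's theorem
$\int_W\omega_W=\int_{X_W}\beta_W$, as required.
\end{proof}

\section*{Notation Index}

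\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
$q$, $k$, $c$&codimension of $\F$; $\lceil q/2\rceil$; codimension of $X$\\
$\V$&foliate representatives of the fields $\xi_M$\\
$\g_x$, $M^\h$&stabilizer of $x$; union of the leaves fixed by $\h$\\
$d_\g=d-\iota$&Cartan differential\\
$\delta$, $U$, $r$, $\chi$&distance function, tube, retraction, cutoff\\
$f$, $\sigma$&admissible polynomial; representative of $f^k$ supported in $U$\\
$X$, $\tau_X$, $\eta_X$&component of $M^\g$; its Thom and Euler forms\\
$\fint$&transverse integral\\
$P$, $W$, $\liec$&frame bundle, Molino manifold, centralizer bundle\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
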